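\documentclass[12pt]{llncs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newcommand{\opt}{\mbox{\sc Opt}}
\newcommand{\poa}{\mathrm{PoA}}

\title{Tight Bounds for the Max-Distance\\ Network Creation Game on General Host Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
In the max-distance network creation game on a host graph, each of $n$ players buys incident edges of the host graph at price $\alpha\ge 0$, and also pays its eccentricity in the resulting network. Bil\`o, Gual\`a, Leucci and Proietti showed that the worst-case price of anarchy (PoA) is $\Omega(\sqrt{n/(1+\alpha)}+\min\{\alpha,n/\alpha\})$ and $O(1+n/(1+\alpha))$. We close this gap: for all $n$ and all $\alpha\ge0$, it is
\[
\Theta\Big(1+\frac{n}{\alpha+\log^* n}\Big).
\]
For constant $\alpha$, this raises the lower bound from $\Omega(\sqrt n)$ to $\Omega(n/\log^* n)$ and gives the first sublinear upper bound. We also prove that, for every fixed $k\ge 3$ and every $\alpha \geq 0$, the worst-case PoA on $k$-regular host graphs with at most $n$ vertices is $\Theta(1+n/(\alpha+\log n))$.
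\end{abstract}

\section{Introduction}

A \emph{network creation game} (NCG) describes a network built by its own nodes. Each node pays for the links it activates and wants to be close to the other nodes. The \emph{price of anarchy} (PoA) compares the worst stable outcome with a centrally planned network. In practice only some links can be built, and these form a \emph{host graph}. This paper determines how large the PoA can be under such a restriction when each player cares about its distance to the farthest node.

\paragraph{Previous work.}
The study of the PoA of NCGs began with Fabrikant \emph{et al.}~\cite{FLM03}, whose players pay the sum of their distances to the others. Demaine \emph{et al.} introduced the max-distance version in~\cite{DHM12}, and host graphs, for the sum version, in~\cite{DHM09}. Bil\`o, Gual\`a, Leucci and Proietti~\cite{BGLP15} combined the two in the game \textsc{MaxNCG}$(H)$. Its players are the $n\ge2$ vertices of a connected graph $H=(V,E(H))$. Player $v$ chooses a set $\sigma_v$ of its neighbors in $H$ and buys the edges to them. The bought edges form an undirected graph $G(\sigma)$, and $v$ pays
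\[
C_v(\sigma)=\alpha\,|\sigma_v|+\max_{u\in V}d_{G(\sigma)}(u,v).
\]
A profile $\sigma$ is a (pure) \emph{Nash equilibrium} (NE) if no player can lower its cost by changing its own strategy. As in~\cite{BGLP15}, only connected equilibria are considered. The \emph{social cost} is $SC(\sigma)=\sum_v C_v(\sigma)$, and $\opt$ is a profile minimizing it. We write $\poa(n,\alpha)$ for the maximum of $SC(\sigma)/SC(\opt)$ over all host graphs on $n$ vertices and all their equilibria $\sigma$.

On the complete host graph the PoA is $2^{O(\sqrt{\log n})}$ for $\alpha>0$~\cite{DHM12,MS13}, and it is constant for $\alpha>19$~\cite{W22}. Schlegel~\cite{S26} recently proved a lower bound of $2^{\Omega(\sqrt{\log n})}$ at $\alpha=1$, using the distance-uniform graphs of~\cite{LLM17}.

For general host graphs, the best bounds we are aware of are those of~\cite{BGLP15}. The upper bound is $O(1+n/(\alpha+\rho_H))$, where $\rho_H$ is the radius of $H$. The lower bounds are $\Omega(\sqrt{n/(1+\alpha)})$ and $\Omega(1+\min\{\alpha,n/\alpha\})$, and the latter also holds for grids and for $k$-regular graphs with fixed $k\ge3$. These bounds match only when $\alpha=\Omega(\sqrt n)$. For constant $\alpha$ they place the PoA between $\sqrt n$ and $n$.

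\paragraph{Our results.}
We prove that, for all $n\ge 2$ and $\alpha\ge0$,
\[
\poa(n,\alpha)=\Theta\Big(1+\frac{n}{\alpha+\log^* n}\Big),
\]
with absolute implied constants (Theorems~\ref{th:upper} and~\ref{th:lower}). Logarithms are binary, and $\log^* n$ is the number of times the logarithm must be applied to $n$ to get a value at most $1$. For $k$-regular host graphs, with any fixed $k\ge3$, the same formula holds with $\log n$ in place of $\log^* n$ (Theorem~\ref{th:regular}).

For the lower bound we construct an equilibrium of radius $\Omega(n)$ in a host graph of radius $O(\alpha+\log^*n)$. We borrow two ideas from the torus construction of~\cite{BGLP15}, which in turn builds on~\cite{ADHL13}: unused host edges join vertices that share a farthest vertex, and only the inner vertices of long paths buy edges. A subdivided bipartite graph in which all eccentricities are equal is also used in~\cite{S26}. The new ingredient is a graph of \emph{linear} diameter in which the relation of sharing a farthest vertex leads across the graph in $O(\log^* n)$ steps.

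For the upper bound we show that no graph of linear diameter can be crossed faster in this way. The argument is a discrete relative of the multiscale packing estimates and bi-Lipschitz decompositions of Jones~\cite{J88,J90} and Schul~\cite{Sc07}, although it uses none of their results.

Section~\ref{sec:prel} collects three facts about equilibria. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and the lower bounds, and can be read independently.

\section{Preliminary results}\label{sec:prel}

We write $\rho_G$, $\delta_G$ and $\varepsilon_G(v)$ for the radius of $G$, its diameter, and the eccentricity of $v$ in $G$. The following lemmas are, in slightly different forms, already used in~\cite{BGLP15}. We include their short proofs.

\begin{lemma}\label{lm:ratio}
If $\sigma$ is a NE and $G=G(\sigma)$, then
\[
\frac{\rho_G}{\alpha+2\rho_H}\le\frac{SC(\sigma)}{SC(\opt)}\le 1+\frac{4\rho_G}{\alpha+\rho_H}.
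\]
\end{lemma}
\begin{proof}
We have $\alpha(n-1)+n\rho_H\le SC(\opt)\le\alpha(n-1)+2n\rho_H$, where the second inequality comes from a breadth-first search (BFS) tree rooted at a center of $H$. Also $SC(\sigma)\ge n\rho_G$. Now take a BFS tree of $G$ rooted at a center, and assign each of its edges to a player that buys it. If $v$ kept only the $k_v$ edges assigned to it, the tree would survive. Hence $C_v(\sigma)\le\alpha k_v+2\rho_G$, and $SC(\sigma)\le\alpha(n-1)+2n\rho_G$. Both bounds follow, using $n-1\ge n/2$. \qed
\end{proof}

\begin{lemma}\label{lm:edge}
Let $\sigma$ be a NE and $G=G(\sigma)$. For every edge $uv$ of $H$ there is a vertex $y$ with $d_G(u,y),d_G(v,y)\ge\varepsilon_G(v)-1-\alpha$. Consequently, all eccentricities in $G$ are at least $\delta_G-2\rho_H(1+\alpha)$.
\end{lemma}
\begin{proof}
Adding $u$ to $\sigma_v$ gives $v$ eccentricity $\max_y\min\{d_G(v,y),1+d_G(u,y)\}$. This must be at least $\varepsilon_G(v)-\alpha$, which proves the first claim. In particular $\varepsilon_G(u)\ge\varepsilon_G(v)-1-\alpha$. Apply this along shortest paths of $H$ that start at a vertex of eccentricity $\delta_G$. \qed
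\end{proof}

Let $G=G(\sigma)$ be connected. We say that $y$ \emph{pins} $v$ if $d_G(v,y)=\varepsilon_G(v)$ and $d_G(u,y)\ge\varepsilon_G(v)-1$ for every neighbor $u$ of $v$ in $H$. For neighbors in $G$ the second condition follows from the first. So $v$ is always pinned if all its host edges belong to $G$.

\begin{lemma}\label{lm:pin}
A pinned player can lower its cost only by buying fewer edges.
\end{lemma}
\begin{proof}
Let $y$ pin $v$. After any deviation of $v$, a path from $v$ to $y$ consists of a host edge followed by a path of $G$. Its length is thus at least $\varepsilon_G(v)$. \qed
\end{proof}

\section{Upper bounds}\label{sec:upper}

Until Theorem~\ref{th:upper}, $G$ is an arbitrary connected graph on a set $V$ of $n$ vertices, with distance $d$ and diameter $\delta$. Let $B(v,r)=\{u: d(u,v)\le r\}$. Fix an integer $\tau\ge1$, and for $S\subseteq V$ put
\[
A(S)=\{x\in V: d(x,y)\ge\delta-\tau\text{ for some }y\in S\}.
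\]
By Lemma~\ref{lm:edge}, in an equilibrium each host edge is simulated by two applications of $A$, for a suitable $\tau$. We will show that $A$ cannot enlarge a set too quickly.

We measure sets by a discrete form of weighted Hausdorff content. A \emph{cover} of $S$ is a finite family of balls $B(y_i,r_i)$, with integer radii $r_i\ge\tau$ and weights $w_i\ge0$, such that each vertex of $S$ lies in balls of total weight at least $1$. Let $\mu(S)$ be the infimum of $\sum_i w_ir_i$ over all covers of $S$. Then $\mu$ is monotone and subadditive, and
\begin{equation}\label{eq:mu}
\mu(\{v\})\le\tau,\qquad \mu(V)\ge\delta/3 .
\end{equation}
The second inequality holds because a ball of radius $r \geq 1$ contains at most $2r+1\le3r$ vertices of any shortest path.

For a positive integer $a$, call $v$ an \emph{$a$-fork} if $v$ is the middle vertex of a shortest path $P$ of length $2a$, and some $z\in B(v,a)$ has $d(z,P)\ge a/2$. The next two lemmas say that two distant vertices with a common far vertex create a fork, and that forks are scarce.

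\begin{lemma}\label{lm:fork}
If $d(x,y),d(x',y)\ge\delta-a$ and $d(x,x')\ge10a$, then there is an $a$-fork within distance $d(x,x')$ of $x$.
\end{lemma}
\begin{proof}
Put $g(u)=\delta-d(u,y)\ge0$ and $e(u)=\min\{d(u,x),d(u,x')\}$. Note that $g(u)\le a+e(u)$. On a shortest path from $x$ to $x'$, choose $v$ maximizing $g+e/2$. Some vertex of this path has $e\ge5a$, so
\[
5a/2\le g(v)+e(v)/2\le a+3e(v)/2 .
\]
Thus $e(v)\ge a$, and the path has a subpath $P$ of length $2a$ centered at $v$. By the choice of $v$, every $u\in P$ satisfies $g(u)\le g(v)+a/2$.

Since $e(v)\le\delta/2$ and $\delta \geq 10a$, we have $d(v,y)\ge\delta/2-a\ge a$. Let $z$ be the vertex at distance $a$ from $v$ on a shortest path to $y$. Then $g(z)=g(v)+a$, and so $d(z,u)\ge g(z)-g(u)\ge a/2$ for all $u\in P$. \qed
\end{proof}

Let $a_j=48^j\tau$. For each $j\ge1$, fix a maximal set $M_j$ of $a_j$-forks with pairwise distances greater than $3a_j$.

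\begin{lemma}\label{lm:pack}
$\sum_{j\ge1}a_j|M_j|\le 8n$.
\end{lemma}
\begin{proof}
Define the \emph{size} of a nonempty vertex set to be one plus its diameter, measured in $G$. A set of size $t$ contains at most $t$ vertices of any shortest path. We construct partitions $\mathcal P_0,\mathcal P_1,\dots$ of $V$ such that the parts of $\mathcal P_j$ have diameter at most $3a_j$. The partition $\mathcal P_0$ consists of singletons, so its total size is $n$.

To obtain $\mathcal P_j$, for each $v\in M_j$ merge all parts of $\mathcal P_{j-1}$ that meet $B(v,a_j)$. These parts have diameter at most $3a_{j-1}=a_j/16$. Hence no part meets two of the balls, and each new part has diameter at most $2a_j+a_j/8\le3a_j$.

Consider the merge at $v$, and let $P$ and $z$ witness that $v$ is an $a_j$-fork. Let $P'$ consist of the first $a_j/4$ edges of a shortest path from $z$ to $v$. Both $P$ and $P'$ lie in $B(v,a_j)$. As $d(P,P')\ge a_j/4$, no part of $\mathcal P_{j-1}$ meets both. So the merged parts have total size at least $2a_j+a_j/4+2$, while their union has size at most $2a_j+a_j/8+1$. The merge thus lowers the total size by at least $a_j/8$. The total size stays positive, and the claim follows. \qed
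\end{proof}

Say that $j\ge1$ is \emph{active} at $x$ if some vertex of $M_j$ is within distance $500a_j$ of $x$. Fix an integer $b\ge1$. A vertex $x$ is \emph{bad} if more than $b$ indices are active at $x$, or if $|B(x,r)|>br$ for some integer $r\ge\tau$. Otherwise $x$ is \emph{good}.

\begin{lemma}\label{lm:bad}
The set $W$ of bad vertices satisfies $\mu(W)\le4002\,n/b$.
\end{lemma}
\begin{proof}
The balls $B(v,500a_j)$ with $j\ge1$ and $v\in M_j$, each with weight $1/b$, cover the bad vertices of the first kind. By Lemma~\ref{lm:pack} they cost at most $4000n/b$.

For each bad vertex $x$ of the second kind, choose a ball $B(x,r)$ witnessing this. Scan these balls by non-increasing radius, keeping each one that is disjoint from those already kept. The kept radii sum to at most $n/b$. After doubling their radii, the kept balls contain all bad vertices of the second kind. \qed
\end{proof}

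\begin{lemma}\label{lm:count}
Let $y\in V$ and $r\ge\tau$. Let $X$ be a set of good vertices at distance at least $\delta-r$ from $y$, with pairwise distances at least $480r$. Then $|X|\le(800b)^b$.
\end{lemma}
\begin{proof}
The \emph{scale} of two distinct vertices $x,x'\in X$ is the unique $j$ with $10a_j\le d(x,x')<480a_j$. Then $a_j>r$, and so $j\ge1$. Lemma~\ref{lm:fork} and the maximality of $M_j$ give a vertex of $M_j$ within distance $483a_j$ of $x$. Thus $j$ is active at $x$. Since $x$ is good, the pairs containing $x$ have at most $b$ different scales.

It now suffices to prove the following by induction on $i$: if $X'\subseteq X$, and for each $x\in X'$ the pairs in $X'$ containing $x$ have at most $i$ different scales, then $|X'|\le(800b)^i$. This is clear if $|X'|\le1$, which includes the case $i=0$.

Otherwise let $\Delta$ be the diameter of $X'$, and let $Z\subseteq X'$ be maximal with pairwise distances greater than $\Delta/200$. The balls $B(z,\Delta/400)$, $z\in Z$, are disjoint, and each has more than $\Delta/400$ vertices because $G$ is connected. For any $x\in X'$, they all lie in $B(x,2\Delta)$, which has at most $2b\Delta$ vertices. Hence $|Z|\le800b$.

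Assigning each vertex to a nearest member of $Z$ splits $X'$ into at most $800b$ classes of diameter at most $\Delta/100$. Every $x\in X'$ is at distance at least $\Delta/2>48\cdot\Delta/100$ from some $x'\in X'$. The scale of this pair exceeds the scale of every pair inside a class. So the inductive hypothesis applies to each class with $i-1$ in place of $i$. \qed
\end{proof}

\begin{lemma}\label{lm:growth}
There is an absolute constant $t^*$ such that, for all $t\ge t^*$ and $S\subseteq V$, if $\mu(S)\le n/t$ then $\mu(A(S))\le n/\log\log t$.
\end{lemma}
\begin{proof}
Take a cover of $S$, and let $B(y,r)$ be one of its balls. All vertices of $A(B(y,r))$ are at distance at least $\delta-\tau-r\ge\delta-2r$ from $y$. Among the good ones, choose a maximal set $X$ with pairwise distances at least $960r$. By Lemma~\ref{lm:count}, $|X|\le(800b)^b$. Replace $B(y,r)$ by the balls $B(x,960r)$, $x\in X$, each with the weight of $B(y,r)$.

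Doing this for every ball gives a cover of $A(S)\setminus W$. Indeed, let $x$ be good and let $d(x,s)\ge\delta-\tau$ with $s\in S$. Every ball containing $s$ has a replacement that contains $x$. Together with Lemma~\ref{lm:bad}, this shows that for every integer $b\ge1$,
\[
\mu(A(S))\le 4002\,n/b+960\,(800b)^b\mu(S).
\]
Take $b=\lceil\sqrt{\log t}\,\rceil$. For large $t$ we have $960(800b)^b\le\sqrt t$, and the right-hand side is at most $n\,(4002/\sqrt{\log t}+1/\sqrt t)\le n/\log\log t$. \qed
\end{proof}

\begin{theorem}\label{th:upper}
For all $n\ge2$ and $\alpha\ge0$, $\poa(n,\alpha)=O\big(1+\frac{n}{\alpha+\log^*n}\big)$.
\end{theorem}
\begin{proof}
Let $G=G(\sigma)$ for a NE $\sigma$, and put $\lambda=\log^*n$. If $\alpha+\rho_H\ge\lambda/10$, or if $n$ is bounded by an absolute constant, Lemma~\ref{lm:ratio} gives the claim. So assume that $\alpha+\rho_H<\lambda/10$ and that $n$ is large.

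Let $\tau=\lceil(2\rho_H+1)(1+\alpha)\rceil$, which is at most $\sqrt n$. By Lemma~\ref{lm:edge}, $A(A(\{v\}))$ contains $v$ and all its neighbors in $H$. Hence, if $S_0$ consists of a center of $H$ and $S_{i+1}=A(S_i)$, then $S_{2\rho_H}=V$.

Put $t_0=\sqrt n$ and $t_{i+1}=\log\log t_i$. For $i\le2\rho_H$,
\[
t_i\ge\log^*t_i\ge\lambda-1-4\rho_H\ge\lambda/2\ge t^*.
\]
By~\eqref{eq:mu} we have $\mu(S_0)\le n/t_0$, so Lemma~\ref{lm:growth} gives $\mu(S_i)\le n/t_i$ for all $i\le2\rho_H$. Therefore $\delta_G\le3\mu(V)\le6n/\lambda$. By Lemma~\ref{lm:ratio}, $SC(\sigma)/SC(\opt)\le1+24n/\lambda$. This proves the claim, since $\alpha<\lambda$. \qed
\end{proof}

\section{Lower bounds}\label{sec:lower}

Table~\ref{tab} compares the bounds of this section with the earlier ones. Both of our constructions start from the same graph $G$, which we describe first.

\begin{table}
\centering
\renewcommand{\arraystretch}{1.6}
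\begin{tabular}{|l||c|c|}
\hline
Host graphs & Lower bound of~\cite{BGLP15} & This paper\\
\hline
arbitrary & $\Omega\big(1+\sqrt{\frac n{1+\alpha}}+\min\{\alpha,\frac n\alpha\}\big)$ & $\Theta\big(1+\frac n{\alpha+\log^*n}\big)$\\
\hline
$k$-regular, $k\ge3$ fixed & $\Omega\big(1+\min\{\alpha,\frac n\alpha\}\big)$ & $\Theta\big(1+\frac n{\alpha+\log n}\big)$\\
\hline
\end{tabular}
\medskip
\caption{The worst-case PoA.}\label{tab}
\end{table}

\paragraph{The base graph.}
Let $F$ be the bipartite graph whose two classes are the seven points and the seven lines of the Fano plane, a point and a line being adjacent if they are \emph{not} incident. It is $4$-regular and has $28$ edges. Two edges $uv$ and $u'v'$, with $u,u'$ in the same class, are \emph{opposite} if neither $uv'$ nor $u'v$ is an edge.

\begin{lemma}\label{lm:fano}
The graph $F$ has the following properties.
\begin{enumerate}
\item[(F1)] Any two vertices in the same class have a common neighbor.
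\item[(F2)] Any two edges with a common endpoint have a common opposite edge.
\item[(F3)] There is a cycle $c_0c_1c_2c_3$ such that every edge has an endpoint adjacent to some $c_i$.
\item[(F4)] There is at least one edge between any two points and any two lines.
\item[(F5)] For every edge $va$, some vertex $v'$ in the class of $a$ lies on two edges opposite to $va$.
\end{enumerate}
\end{lemma}
\begin{proof}
By duality we may exchange points and lines. Two distinct points are both missed by two lines, giving (F1). For (F2), let the lines $M,M'$ miss the point $p$ and meet in $z$. If $N$ is a line through $p$ that misses $z$, then $zN$ is opposite to $pM$ and $pM'$.

For (F3), fix a point $z$ on a line $Z$. Let $c_0,c_2$ be the other points of $Z$, and let $c_1,c_3$ be the other lines through $z$. These form a cycle. Only $z$ and $Z$ have no neighbor on it, and $zZ$ is not an edge.

Two lines share only one point, giving (F4). For (F5), let $v$ be a point and $v'$ a line through it. If $a',b'$ are the two points of $a$ outside $v'$, then $a'v'$ and $b'v'$ are opposite to $va$. \qed
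\end{proof}

By (F1), opposite edges $uv$, $u'v'$ as above satisfy
\begin{equation}\label{eq:opp}
d_F(u,u')=d_F(v,v')=2,\qquad d_F(u,v')=d_F(v,u')=3 .
\end{equation}

\paragraph{The graph $G$.}
Let $\ell=80\lceil1+\alpha\rceil$ and $L=2^m\ell$, where the integer $m\ge1$ is chosen later. Replace every edge of $F$ by a path of length $L$, called a \emph{long edge}. Draw the four long edges of the cycle in (F3) as the boundary of the square $[0,L]^2$, with coordinates $(p,q)$ and with corners
\[
c_0=(0,0),\quad c_1=(L,0),\quad c_2=(L,L),\quad c_3=(0,L).
\]
Indices of corners are taken modulo $4$.

This square is the first \emph{cell}. To \emph{split} a cell $[x,x+2w]^2$, we add a horizontal and a vertical path, each of length $2w$, joining the midpoints of opposite sides. Their inner vertices are new, and the two paths cross in the drawing \emph{without} sharing a vertex. The split creates the two cells $[x,x+w]^2$ and $[x+w,x+2w]^2$. The two quarters off the diagonal are not cells.

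Define
\[
h_0=0,\qquad h_{i+1}=h_i+2^{h_i-i+1},\qquad s_i=\max\{\ell,L/2^{h_i}\},
\]
and let $R$ be the first index with $s_R=\ell$. The numbers $g_i=h_i-i$ satisfy $g_0=0$ and $g_{i+1}\ge2^{g_i}$, so $R\le1+\log^*m$. In phase $i=0,\dots,R-1$, we split the cell $[0,s_i]^2$ recursively until its diagonal is covered by cells of side $s_{i+1}$ (see Figure~\ref{fig}). Let $G$ be the resulting graph. Let $Q$ be the subgraph formed by the boundary of the square and all added paths.

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.27]
\draw[thick] (0,0) rectangle (16,16);
\foreach \x/\w in {8/8,4/4,12/4,2/2,1/1,3/1}
 {\draw (\x,\x-\w)--(\x,\x+\w); \draw (\x-\w,\x)--(\x+\w,\x);}
\draw[dashed,thick,->] (11,0)--(7,4)--(3,0);
\node[below left] at (0,0) {$c_0$}; \node[below right] at (16,0) {$c_1$};
\node[above right] at (16,16) {$c_2$}; \node[above left] at (0,16) {$c_3$};
\end{tikzpicture}
\caption{The graph $Q$ for $m=4$. Moving first with $p+q$ fixed and then with $p-q$ fixed (dashed) takes a bottom vertex from $[0,s_i]$ to $[0,s_{i+1}]$. The host graph will allow both moves.}\label{fig}
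\end{figure}

Phase $i$ has at most $h_{i+1}-h_i$ levels of recursion. Each level adds at most $2s_i=2L/2^{h_i}$ vertices, so the phase adds at most $4L/2^i$. Hence
\begin{equation}\label{eq:size}
|V(G)|\le28L+8L=36L .
\end{equation}
The added paths have distinct endpoints, none of them a corner. So the vertices of $F$ have degree $4$ in $G$, and all other vertices have degree $2$ or $3$.

A \emph{junction} is a vertex of a long edge or of an added path whose distance, along that path, from the endpoints is a multiple of $\ell$. The junctions cut $G$ into paths of length $\ell$, called \emph{segments}, whose inner vertices have degree $2$. We write $d=d_G$, and we call two vertices \emph{antipodes} if their distance is $3L$.

\begin{lemma}\label{lm:metric}
Every vertex of $G$ has eccentricity $3L$. Moreover, for every integer $0\le s\le L$:
\begin{enumerate}
\item[(i)] If $uv$ and $u'v'$ are opposite, with $u,u'$ in the same class, then the vertex $s$ steps from $u$ on the first long edge and the vertex $s$ steps from $v'$ on the second are antipodes.
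\item[(ii)] For each $i$, the vertices $x$ of $Q$ with $\|x-c_i\|_1=s$ have a common antipode.
\item[(iii)] If $x$ lies on a segment, at least $s$ steps from both its ends, then $d(x,u)\le3L-s$ for every junction $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that $d_Q(x,c_i)=\|x-c_i\|_1$ for every vertex $x$ of $Q$. No path is shorter, since all edges of $Q$ are axis-parallel unit steps. For boundary vertices, the value is attained along the boundary. From an inner vertex of an added path, one can walk to an endpoint of that path so that each step decreases $\|\cdot-c_i\|_1$. Induction on the order of insertion gives the equality.

The rest of $G$ meets $Q$ only at the corners. Hence, if $y$ lies on a long edge other than the four sides of the square, the added paths do not change its distance to any vertex of a long edge, and
\begin{equation}\label{eq:Q}
d(y,x)=\min_j\big(d(y,c_j)+\|x-c_j\|_1\big)\qquad\text{for all }x\in V(Q).
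\end{equation}

Next, any two vertices lie on a closed walk of length at most $6L$, and so $\delta_G\le3L$. There are three cases.
\begin{itemize}
\item Two vertices of $Q$ lie on a closed walk of length $4L$ through $c_0$ and $c_2$.
\item By (F1), two long edges can be completed to a closed walk by two paths of length at most $2L$ each.
\item Let $x\in V(Q)$ and let $y$ lie on the long edge $uv$. By (F3) we may assume that $u$ is adjacent to $c_i$ in $F$. Then $v$ is in the class of $c_{i+2}$, and the closed walk through $c_i,u,y,v,c_{i+2},x$ has length at most $L+L+2L+2L$.
\end{itemize}

Two sides of the square are never opposite in $F$, so in (i) we may ignore the added paths. By~\eqref{eq:opp}, the routes through the four pairs of endpoints have lengths $3L$, $3L$, $3L+2s$ and $5L-2s$. This proves (i).

For (ii), use (F2) to choose $uv$ opposite to both $c_ic_{i-1}$ and $c_ic_{i+1}$, with $u$ in the class of $c_i$. Let $y$ be the vertex $s$ steps from $v$ on this long edge. By~\eqref{eq:opp},
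\[
d(y,c_i)=3L-s,\qquad d(y,c_{i\pm1})=2L+s,
\]
and hence $d(y,c_{i+2})\ge L+s$. If $\|x-c_i\|_1=s$, then $\|x-c_{i\pm1}\|_1\ge L-s$ and $\|x-c_{i+2}\|_1=2L-s$. So~\eqref{eq:Q} gives $d(y,x)=3L$.

Every edge of $F$ has an opposite edge, and every vertex of $Q$ is within distance $L$ of $c_0$ or $c_2$. By (i) and (ii), all eccentricities therefore equal $3L$.

For (iii), color the junctions of $Q$ by the parity of $(p+q)/\ell$, and those of a long edge by the parity of the number of segments separating them from an endpoint. As $L/\ell$ is even, these rules are consistent, and the ends of each segment get different colors. So the distances from $u$ to the two ends of a segment are distinct multiples of $\ell$. One of them is at most $3L-\ell$, and $x$ is within $\ell-s$ of that end. \qed
\end{proof}

\paragraph{Bundles.}
Number the vertices of an oriented segment $0,\dots,\ell$. A \emph{bundle} is a set of oriented segments such that, for each $t$, their vertices numbered $t$ have a common antipode. A segment may have different orientations in different bundles. We use the following bundles, each with a \emph{color} in $\{1,2,3,4\}$.
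\begin{itemize}
\item Let $e_1,\dots,e_{28}$ be an Euler tour of $F$. For $1\le i<28$ and $1\le j\le2^m$, take the $j$-th segments of $e_i$ and $e_{i+1}$, counted and oriented from their common endpoint. They form a bundle by (F2) and Lemma~\ref{lm:metric}(i). Its color is $1$ for odd $i$ and $2$ for even $i$.
\item For $0\le j<2^m$, let $X_j$ consist of the segments of $Q$ on which $p+q$ ranges over $[j\ell,(j+1)\ell]$, oriented by increasing $p+q$. This is a bundle by Lemma~\ref{lm:metric}(ii) for $c_0$. Its color is $3$.
\item For $-2^m\le j<2^m$, define $Y_j$ in the same way using $p-q$. This is a bundle by Lemma~\ref{lm:metric}(ii), for $c_1$ if $j\ge0$ and for $c_3$ if $j<0$. Its color is $4$.
\end{itemize}
Every segment lies in at most one bundle of each color. Let $S_j$ be the segment from $(j\ell,0)$ to $((j+1)\ell,0)$. It belongs to both $X_j$ and $Y_j$.

\begin{lemma}\label{lm:chain}
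From every segment one can reach $S_0$ in at most $2R+28$ moves, each between two segments of one of these bundles.
\end{lemma}
\begin{proof}
Each segment of $Q$ lies in some $Y_j$, and each $Y_j$ contains a boundary segment. So one move suffices to reach a long edge. At most $27$ more moves, along the Euler tour, lead to some $S_j$, and $(j+1)\ell\le L=s_0$.

Suppose that $(j+1)\ell\le s_i$ with $i<R$, and put $w=s_{i+1}$. Phase $i$ creates a cell $[x,x+w]^2$ with $[j\ell,(j+1)\ell]\subseteq[2x,2x+2w]$. On the bottom and right sides of this cell, $p+q$ ranges over $[2x,2x+2w]$ and $0\le p-q\le w$. One of these sides therefore contains a segment of $X_j$, and this segment lies in some $Y_{j'}$ with $j'\ge0$ and $(j'+1)\ell\le s_{i+1}$. So two moves lead from $S_j$ to $S_{j'}$. After $R$ such rounds we are at $S_0$. \qed
\end{proof}

\begin{theorem}\label{th:lower}
For all $n\ge2$ and $\alpha\ge0$, $\poa(n,\alpha)=\Omega\big(1+\frac n{\alpha+\log^*n}\big)$.
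\end{theorem}
\begin{proof}
A host graph that is a tree shows that $\poa(n,\alpha)\ge1$, which suffices if $n<72\ell$. Otherwise choose $m\ge1$ with $36L\le n<72L$. By~\eqref{eq:size}, we can attach leaves to $c_0$ to obtain from $G$ a graph $G^+$ with exactly $n$ vertices. By Lemma~\ref{lm:metric}(iii) with $s=1$, the inner vertices of segments still have eccentricity $3L$ in $G^+$.

The \emph{ports} of a bundle of color $j$ are the vertices numbered $\ell/2+j$ on its segments. Such a port is $j$ steps from the midpoint of its segment, so no vertex is a port of two bundles. The host graph $H$ is $G^+$ together with a clique on the ports of each bundle. The midpoints of two segments of one bundle are at distance at most $9$ in $H$. Lemma~\ref{lm:chain} thus gives
\[
\rho_H=O(\ell+R)=O(\alpha+\log^*n).
\]

Define $\sigma$ as follows. Each leaf buys its edge. Each edge of a segment is bought by the endpoint closer to the midpoint of that segment. So junctions buy nothing, midpoints buy two edges, all other players buy one edge, and $G(\sigma)=G^+$.

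A port is pinned by the common antipode of the ports of its bundle. Every other player is pinned because all its host edges belong to $G^+$. By Lemma~\ref{lm:pin}, we need only consider a player $v$ that buys fewer edges than in $\sigma$. A leaf would become isolated, so let $v$ be an inner vertex of a segment. Either $v$ now buys nothing, or $v$ is a midpoint and has no host edges outside $G^+$. In both cases the new network is contained in $G^+-e$, for an edge $e$ that $v$ buys in $\sigma$. There, $v$ can leave its segment only through the end $u$ on the side away from $e$, which is at least $\ell/2$ steps from $v$. The distance from $v$ to an antipode of $u$ is then at least $3L+\ell/2$. Since $v$ saves at most $2\alpha<\ell/2$, its cost increases.

Thus $\sigma$ is a NE. As $\rho_{G^+}\ge3L>n/24$, Lemma~\ref{lm:ratio} completes the proof. \qed
\end{proof}

\paragraph{Regular host graphs.}
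We first remove the vertices of degree $4$ from $G$. Put $\kappa=\ell/8=10\lceil1+\alpha\rceil$. For each vertex $v$ of $F$, build a gadget in three steps.
\begin{enumerate}
\item Delete all vertices at distance less than $\kappa$ from $v$. Each of the four long edges $va$ now ends at the vertex $v_a$ that was $\kappa$ steps from $v$. We call $v_a$ a \emph{terminal}.
\item Join each of the six pairs of these terminals by a new path of length $2\kappa$, called a \emph{strand}.
\item At each terminal, identify two of its three neighbors on strands, and merge the two resulting parallel edges. We call the identified vertex a \emph{knot}.
\end{enumerate}
All degrees in the resulting graph $G'$ are $2$ or $3$. Inside a gadget, any two terminals are still at distance $2\kappa$. Hence the distances between the surviving vertices of $G$ are unchanged.

Surviving edges keep the buyers they had in the proof of Theorem~\ref{th:lower}. Each edge of a strand is bought by the endpoint closer to the middle of the strand. In particular, a knot buys only the edge to its terminal, and no player buys more than two edges.

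\begin{lemma}\label{lm:cubic}
The graph $G'$ has the following properties.
\begin{enumerate}
\item[(i)] Its diameter is at most $3L+\kappa$.
\item[(ii)] If $x$ buys the edge $e$, then $\varepsilon_{G'-e}(x)\ge3L+2\kappa-4$.
\item[(iii)] If $x$ is at most $6$ steps from the midpoint of a segment, then $\varepsilon_{G'}(x)=3L$, and each antipode of $x$ in $G$ is a vertex of degree $2$ in $G'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Every vertex of a strand is within $\kappa$ of a terminal. So it suffices to consider two vertices on strands, with ends $v_a,v_b$ and $v'_{a'},v'_{b'}$, say. We may assume that $d(v_a,v'_{a'})\le3L-2\kappa$. Indeed, if $v$ and $v'$ are in the same class, this distance is at most $2L+2\kappa\le 3L-2\kappa$. Otherwise, by (F4), we can name the ends so that $aa'$ is an edge of $F$. The two strands therefore lie on a closed walk of length at most $4\kappa+(3L-2\kappa)+3L=6L+2\kappa$.

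(ii) We first show that every terminal $v_a$ has eccentricity at least $3L+\kappa-2$. By (F5) and Lemma~\ref{lm:metric}(i), two terminals $v'_{a'},v'_{b'}$ of another gadget are antipodes of $v_a$. Let $y$ be the middle of the strand between them. Inside that gadget, $y$ is at distance $\kappa$ from these two terminals, and at least $3\kappa-2$ from the other two. The other two are at distance at least $3L-2\kappa$ from $v_a$. Hence $d_{G'}(v_a,y)\ge3L+\kappa-2$. Now consider the paths of $G'-e$ that start at $x$.
\begin{itemize}
\item Suppose that $e$ is an edge of $G$. These paths can leave the surviving part of its segment only through one end $u$, at least $\ell/2-\kappa=3\kappa$ steps from $x$. Every deleted vertex was within $\kappa$ of a terminal, so $\varepsilon_{G'}(u)\ge3L-\kappa$. This gives the bound $3L+2\kappa$.
\item Suppose that $e$ lies on a strand and $x$ is not a knot. To leave the strand, these paths must pass through the neighbor $u$ of the terminal on the side away from $e$. This vertex is at least $\kappa-1$ steps from $x$, and $\varepsilon_{G'}(u)\ge3L+\kappa-3$. This gives $3L+2\kappa-4$.
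\item Suppose that $x$ is a knot. To leave its two strands, these paths must take $2\kappa-2$ steps to a neighbor of one of two terminals $v_b,v_c$. By (F2) and Lemma~\ref{lm:metric}(i), some terminal is an antipode of both $v_b$ and $v_c$. This gives $3L+2\kappa-3$.
\end{itemize}

(iii) We have $\ell/2-6\ge2\kappa$. By Lemma~\ref{lm:metric}(iii), all junctions are within $3L-2\kappa$ of $x$ in $G$. So all vertices of strands are within $3L$ of $x$ in $G'$. Also, every antipode of $x$ in $G$ is at distance at least $2\kappa$ from all junctions, and hence survives with degree $2$. \qed
\end{proof}

Next we replace the cliques by binary trees, using the standard device of placing heavy subtrees near the root.

\begin{lemma}\label{lm:tree}
There is a tree $\Gamma$ on the set of segments, with maximum degree at most $6$ and radius $O(\log L)$, in which any two adjacent segments lie in a common bundle.
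\end{lemma}
\begin{proof}
Take a BFS tree, rooted at $S_0$, of the incidence graph between segments and our bundles. Let $w(S)$ be the number of segments in the subtree of $S$. For each bundle, let $S$ be its parent and let $T_1,T_2,\dots$ be its children, if any, by non-increasing $w$. In $\Gamma$, join $T_1$ to $S$, and join $T_i$ to $T_{\lfloor i/2\rfloor}$ for $i\ge2$.

A segment lies in at most four bundles. It gets at most three edges from its parent bundle and at most one from each other bundle, so its degree is at most $6$. Moreover $w(S)\ge i\,w(T_i)$, whence
\[
d_\Gamma(T_i,S)=1+\lfloor\log i\rfloor\le1+\log\big(w(S)/w(T_i)\big).
\]
The logarithms telescope along the path to the root. By Lemma~\ref{lm:chain}, every segment is within $2R+28+\log w(S_0)=O(\log L)$ of $S_0$ in $\Gamma$. \qed
\end{proof}

Define $\poa_k(n,\alpha)$ like $\poa(n,\alpha)$, but over the $k$-regular host graphs with \emph{at most} $n$ vertices, with the convention that it is at least $1$.

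\begin{theorem}\label{th:regular}
Fix $k\ge3$. For all $n>k$ and $\alpha\ge0$, $\poa_k(n,\alpha)=\Theta\big(1+\frac n{\alpha+\log n}\big)$.
\end{theorem}
\begin{proof}
A connected $k$-regular graph on $n'\le n$ vertices has radius $\Omega(\log n')$, and $n'/(\alpha+\log n')$ increases with $n'$ for $n'\ge3$. So Lemma~\ref{lm:ratio} gives the upper bound. The lower bound is trivial if $n<1400k\ell$. Otherwise choose $m\ge1$ with $700kL\le n<1400kL$.

Properly color the edges of the tree $\Gamma$ with $1,\dots,6$. For each edge, of color $j$ say, orient its two segments as in their common bundle, and call their vertices numbered $\ell/2+j$ \emph{partners}. Each vertex has at most one partner, and partners have a common antipode.

\emph{The case $k=3$.} Attach a new neighbor $x^*$ to each vertex $x$ of degree $2$ in $G'$. Add the edge $x^*z^*$ whenever $x$ and $z$ are partners. Let $J$ be $K_4$ with one edge subdivided, rooted at its vertex of degree $2$. Join each $x^*$ to the roots of one or two new copies of $J$, so that its degree becomes $3$. This defines a cubic host graph $H_3$.

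Let $G_3$ arise from $H_3$ by deleting the edges $x^*z^*$ and replacing each copy of $J$ by a BFS tree from its root. Thus $G_3$ is $G'$ with a tree of depth exactly $4$ hanging from each vertex of degree $2$. The edges of $G'$ keep their buyers, and each new vertex buys the edge to its parent.

Every player is pinned. This is automatic for the vertices of $G'$, and for $x^*$ when $x$ has no partner. For a vertex in a copy of $J$, any farthest vertex lies outside its hanging tree, and the depth of each host neighbor is at least its own depth minus one. Finally, let $x,z$ be partners with common antipode $y$. By Lemma~\ref{lm:cubic}(iii), $\varepsilon_{G_3}(x^*)\le3L+5$, and a tree hangs from $y$. A deepest vertex of this tree is at distance $3L+5$ from both $x^*$ and $z^*$, so it pins $x^*$.

\emph{The case $k\ge4$.} Let $H_k$ be the Cartesian product of $H_3$ with the complete graph on $\{1,\dots,k-2\}$. It is $k$-regular. The network $G_k$ consists of $G_3$, placed on the vertices $(v,1)$ with the same buyers, and of the edges from $(v,i)$ to $(v,1)$ for $i\ge2$, bought by $(v,i)$. Suppose that $y$ pins $v$ in $G_3$, and put $t=\varepsilon_{G_3}(v)$. The eccentricity of $(v,i)$ is $t+1$ for $i=1$ and $t+2$ otherwise, and it is attained at $(y,2)$. Moving from $(v,i)$ to a host neighbor $(u,i)$ or $(v,j)$ lowers the distance to $(y,2)$ by at most one. So $(y,2)$ pins $(v,i)$.

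\emph{Stability and cost.} Let $k\ge3$. By Lemma~\ref{lm:pin}, we need only consider deviations that buy fewer edges. A player outside $G'$ buys a single edge, which is a bridge of $G_k$, so it cannot profit from buying none. A player of $G'$ has all its host edges in $G_k$, and by Lemma~\ref{lm:cubic}(i) its eccentricity is at most $3L+\kappa+5$. Since $G_k$ is $G'$ with hanging trees, Lemma~\ref{lm:cubic}(ii) shows that buying fewer edges raises this eccentricity by at least $\kappa-9>2\alpha$. Hence the profile is a NE.

We have $|V(G')|\le36L+14\cdot12\kappa\le57L$ and $|V(H_3)|\le12|V(G')|$. So $H_k$ has at most $700kL\le n$ vertices. Every vertex of $H_k$ is within $O(\ell)$ of the midpoint of a segment, and the midpoints of segments adjacent in $\Gamma$ are at distance at most $15$ in $H_k$. Hence $\rho_{H_k}=O(\alpha+\log n)$, whereas $\rho_{G_k}\ge3L/2=\Omega(n)$. Lemma~\ref{lm:ratio} gives the claim. \qed
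\end{proof}

\section{Conclusions}

We have determined the worst-case PoA of \textsc{MaxNCG}$(H)$ up to constant factors for every edge price, both on arbitrary host graphs and on regular host graphs of any fixed degree $k\ge3$. On arbitrary host graphs, the simple bound $O(1+n/(1+\alpha))$ is tight exactly when $\alpha=\Omega(\log^*n)$.

Two problems raised by~\cite{BGLP15} are not settled here. One is the conjecture that every host graph admits an equilibrium. The other is the PoA of the square grid for $\alpha=o(\sqrt n)$, which lies between $\Omega(1+\alpha)$ and $O(\sqrt n)$.

\end{document}
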